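\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\biboptions{sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Lap}{\mathbf{L}_{[0]}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Global dynamics of Dirac-induced patterns on nodes and links:\\ exact thresholds and robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two node signals and one link signal coupled by the 3-way Dirac operator can form dynamical patterns without diffusion. The evidence for these Dirac-induced patterns has so far consisted of linear stability analysis and simulations. Here we give a nonlinear theory of the FitzHugh--Nagumo model in which they were found, valid on every network and for initial conditions of any size. Under a sign condition on the coupling, and below the sharp coupling strength beyond which unbounded solutions appear, we prove that the homogeneous state attracts all solutions if and only if it has no unstable mode. Instability is governed by two explicit functions of the largest Laplacian eigenvalue. If only one of them is negative, it determines whether almost every solution becomes a stationary pattern or oscillates forever. If both are negative, either outcome is possible. Just above the oscillatory threshold, a single periodic pattern attracts almost every initial condition on every connected bipartite network. On a periodic square lattice this robustness holds if and only if the side is even. The main step is the construction of one stability multiplier that serves all the modes of the network.
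\end{abstract}

\begin{keyword}
Topological signals \sep Dirac operator \sep Turing patterns \sep Global stability
\end{keyword}
\maketitle

\section{Introduction}

The state of a network may include variables on its links, such as currents or synaptic signals, as well as variables on its nodes. These are called topological signals. The Dirac operator \cite{bianconi} couples them by sending node signals to links and link signals to nodes.

Turing's mechanism \cite{turing,nakao} creates a pattern when coupling destabilizes a stable homogeneous state. Giambagli et al.\ \cite{giambagli} extended it to one node signal and one link signal, and found stationary patterns. Muolo, Carletti and Bianconi \cite{mcb} added a second node signal and introduced the 3-way Dirac operator. They showed that the instability can then be oscillatory, even when the Dirac operator is the only coupling. In simulations of a FitzHugh--Nagumo model, the resulting \emph{Dirac-induced patterns} did not depend on the initial condition, and on a $6\times6$ torus they formed two clusters. The analysis in \cite{mcb} is linear. It does not establish these properties, and it leaves open how to predict whether a pattern will be stationary or dynamical.

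The subject is reviewed in \cite{review}, and general linear criteria for Turing and wave instabilities are given in \cite{villar}. Later work on Dirac coupling has treated synchronized states \cite{gtds}, the design of synchronized clusters \cite{zaid} and phase reduction \cite{mlkn}. To our knowledge, the global behavior of the 3-way model has not been determined.

The closest global results come from control theory. Kalman's problem asks when linear stability implies global stability for a system with one monotone scalar nonlinearity. The answer is positive up to dimension three \cite{barabanov} and negative from dimension four \cite{bernat}. The multipliers of O'Shea, Zames and Falb \cite{oshea,zf} provide a sufficient test. Stan and Sepulchre \cite{stan} showed that if such a test succeeds at a Hopf point, the bifurcating cycle attracts almost all solutions. Persistent oscillation can also be deduced from boundedness and a unique unstable equilibrium \cite{tomberg,pogromsky}. We use these three ideas. The difficulty is that a network has one nonlinearity per node, and these mix its three-dimensional modes. Results for a single mode therefore do not apply.

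In this work we construct a multiplier common to all the modes and prove that it remains valid up to the linear threshold. This turns the linear conditions of \cite{mcb} into a global classification on arbitrary networks (Theorem~\ref{th:main}). Near the oscillatory threshold we then prove the robustness and the two-cluster structure observed in \cite{mcb}, and exhibit networks on which robustness fails (Theorem~\ref{th:cycle} and its corollaries).

\section{The 3-way Dirac operator and the FitzHugh--Nagumo model}\label{sec:model}

Consider a network with $N_0$ nodes and $N_1\ge1$ oriented links. Its $N_0\times N_1$ boundary matrix $\B$ has in each column a $-1$ at the tail of the link and a $+1$ at its head. The Laplacian $\Lap=\B\B^\top$ has eigenvalues $\mu_k^2$, the largest being $\mu_*^2$. The state is $\bm\Phi=(u,v,w)$, with node signals $u,v\in\mathbb R^{N_0}$ and a link signal $w\in\mathbb R^{N_1}$. The 3-way Dirac operator with real coefficients $a,b,c,d$ is
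\[
\bm{\mathcal D}=\begin{pmatrix}0&0&a\B\\0&0&b\B\\c\B^\top&d\B^\top&0\end{pmatrix}.
\]
Adding $\kappa\bm{\mathcal D}\bm\Phi$, with strength $\kappa\ge0$, to FitzHugh--Nagumo kinetics gives
\begin{equation}\label{eq:model}
\begin{cases}
\dot u=\sigma u-\eta u^3+\xi_1v+\kappa a\B w,\\
\dot v=\xi_2u-\gamma v+\kappa b\B w,\\
\dot w=-\tau w+\kappa\B^\top(cu+dv),
\end{cases}
\end{equation}
where powers act componentwise. This is the model of \cite{mcb} without diffusion, with all terms linear in $\B$ collected in $\bm{\mathcal D}$. In the notation of that paper, $(\sigma,\gamma,\tau,\eta)=(\sigma_1,-\sigma_2,-\sigma_3,\eta_1)$ and $\kappa(a,b,c,d)=(f_w,g_w,h_u,h_v)$. The homogeneous state is $\bm\Phi=0$, and the network need not be Eulerian.

Put $\Lambda_k=\kappa^2\mu_k^2$ and $\Lambda_*=\kappa^2\mu_*^2$. We make three assumptions.
\begin{itemize}
\item[(A1)] $\eta>0$, $\tau>0$, $0<\sigma<\gamma$ and $\Delta:=-\xi_1\xi_2-\sigma\gamma>0$.
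\item[(A2)] Either $bd=0$, or $bd>0$ and $ac\ge0$.
\item[(A3)] $bd\,\Lambda_*<\gamma\tau$.
\end{itemize}
The first says that $u$ is a saturating activator and that the uncoupled system is linearly stable. The second holds whenever the diagonal blocks of $\bm{\mathcal D}^2$ are positive semidefinite, as is assumed of the Dirac operator in \cite{mcb}. The third is explained by Lemma~\ref{le:bound} below.

The singular value decomposition of $\B$ splits the linearization at the origin into modes. Mode $k$ has characteristic polynomial $P_{\Lambda_k}$, and its $(v,w)$ block has characteristic polynomial $Q_{\Lambda_k}$, where
\begin{equation}\label{eq:PQ}
P_\Lambda(s)=s^3+ps^2+Ks+H,\qquad Q_\Lambda(s)=s^2+qs+n .
\end{equation}
Here $q=\gamma+\tau$ and $p=q-\sigma$, so that $\tau<p<q$, and
\begin{gather*}
K=\Delta+\tau(\gamma-\sigma)-X\Lambda,\qquad H=\tau\Delta+Z\Lambda,\qquad n=\gamma\tau-\rho\Lambda,\\
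\rho=bd,\qquad X=ac+bd,\qquad Z=\sigma bd-\gamma ac-\xi_1bc-\xi_2ad .
\end{gather*}
The eigenvalues belonging to $\ker\B$ and $\ker\B^\top$ are roots of $P_0$. We also define
\begin{equation}
R=K-H/p .
\end{equation}
The quantities $K,H,n,R$ are affine in $\Lambda$, and subscripts $0$ and $*$ denote their values at $\Lambda=0$ and $\Lambda=\Lambda_*$. By (A1), all four are positive at $\Lambda=0$.

By the Routh--Hurwitz criterion, all roots of $P_\Lambda$ have negative real part if and only if $R>0$ and $H>0$. If $R<0$ or $H<0$, some root has positive real part. Hence the origin has no unstable mode exactly when $R_*\ge0$ and $H_*\ge0$.

With $z=(v,w)$, we can write \eqref{eq:model} as
\begin{equation}\label{eq:lure}
\dot u=\sigma u-\eta u^3+\mathbf C_1z,\qquad \dot z=\T z+\mathbf C_2u,\qquad
\T=\begin{pmatrix}-\gamma\mathbf I&\kappa b\B\\ \kappa d\B^\top&-\tau\mathbf I\end{pmatrix},
\end{equation}
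with constant matrices $\mathbf C_1,\mathbf C_2$. Assumption (A3) means $n_*>0$. It makes $\T$ a Hurwitz matrix, i.e., one whose eigenvalues all have negative real part.

\begin{lemma}\label{le:bound}
Assume (A1) and (A2). If (A3) holds, there is a compact forward invariant set $\mathcal B$ that every solution enters, and the same set serves for all nearby values of $\kappa$. If $bd\,\Lambda_*>\gamma\tau$, a nonempty open set of initial conditions gives unbounded solutions.
\end{lemma}

The proof is in \ref{app:bound}.

\section{Nonlinear theory of Dirac-induced patterns}\label{sec:theory}

Our main result is the following. ``Almost every'' refers to Lebesgue measure on initial conditions.

\begin{theorem}\label{th:main}
Assume (A1)--(A3), on any network.
\begin{itemize}
\item[(i)] \emph{No pattern.} If $R_*\ge0$ and $H_*\ge0$, every solution tends to $0$.
\item[(ii)] \emph{Stationary patterns.} If $R_*\ge0$ and $H_*<0$, every solution tends to an equilibrium. For almost every solution the limit is inhomogeneous, i.e., $\B^\top u\neq0$.
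\item[(iii)] \emph{Dynamical patterns.} If $R_*<0$ and $H_*\ge0$, the origin is the only equilibrium, and there is $\varepsilon_0>0$ such that almost every solution satisfies
\begin{equation}\label{eq:osc}
\max_r\Big(\limsup_{t\to\infty}u_r-\liminf_{t\to\infty}u_r\Big)\ge\varepsilon_0,\qquad
\limsup_{t\to\infty}\|\B^\top u\|\ge\varepsilon_0 .
\end{equation}
\end{itemize}
Moreover, the homogeneous state attracts all solutions if and only if it has no unstable mode.
\end{theorem}

The proof rests on the next lemma, which is proved in \ref{app:mult}. The essential point is that $\theta$ does not depend on $\Lambda$.

\begin{lemma}\label{le:mult}
Assume (A1)--(A3) and $R_*\ge0$. There is $\theta\in[0,1]$ such that the multiplier
\[
M(s)=\frac{s(s+p)}{\widetilde Q(s)},\qquad \widetilde Q(s)=(s+\gamma)(s+\tau)-\theta(s^2+K_0),
\]
satisfies
\begin{equation}\label{eq:freq}
\re\left[\frac{P_\Lambda(i\Omega)}{Q_\Lambda(i\Omega)}\,\overline{M(i\Omega)}\right]\ge0
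\qquad\text{for all real }\Omega\ne0\text{ and all }\Lambda\in[0,\Lambda_*].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathbf Y(s)=(s-\sigma)\mathbf I-\mathbf C_1(s\mathbf I-\T)^{-1}\mathbf C_2$. Taking a Schur complement in each mode shows that $\mathbf Y(s)$ is diagonal in an orthonormal eigenbasis of $\Lap$, with entries $P_{\Lambda_k}(s)/Q_{\Lambda_k}(s)$.

\emph{Step 1: equilibria.} These are given by $z=-\T^{-1}\mathbf C_2u$ and
\begin{equation}\label{eq:equil}
\mathbf Y(0)u+\eta u^3=0 .
\end{equation}
On the solution set each $u_r^3$ equals a linear form. The polynomial functions on this set are thus spanned by the $3^{N_0}$ monomials with all exponents at most $2$, so the set is finite.

Multiplying \eqref{eq:equil} by $u^\top$ gives $u^\top\mathbf Y(0)u+\eta\sum_ru_r^4=0$. If $H_*\ge0$, then $\mathbf Y(0)$ is positive semidefinite, and the origin is the only equilibrium. For either sign of $H_*$, an equilibrium with $\B^\top u=0$ has $\mathbf Y(0)u=(H_0/n_0)u$, and hence is the origin.

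\emph{Step 2: the multiplier in the time domain.} Let $R_*\ge0$. We show that $M$ has the form used in \cite{oshea,zf}, up to a derivative term:
\begin{equation}\label{eq:zf}
M(i\Omega)=M_0\,i\Omega+M_1\big(1-\hat h(\Omega)\big),\qquad M_0\ge0,\quad M_1>0,\quad h\ge0,\quad \int_{\mathbb R}h\le1 .
\end{equation}
The hat denotes the Fourier transform. Note that $\widetilde Q(-\tau)\le0$. If $\theta<1$, it follows that $\widetilde Q=(1-\theta)(s+s_1)(s+s_2)$ with real $s_1\le\tau\le s_2$ and $s_1+s_2=q/(1-\theta)>p$. Writing $E_j=s_j/(s+s_j)$, we have
\[
(1-\theta)M=1-\frac{s_1+s_2-p}{s_2}\,E_2-\frac{p-s_1}{s_2}\,E_1E_2 .
\]
The two weights are positive and add up to $1$. If $\theta=1$, then $\widetilde Q=q(s+s_1)$ with $s_1\le\tau$, and
\[
qM=s+(p-s_1)(1-E_1).
\]
For $s_j\neq0$, the function $E_j(i\Omega)$ is the transform of the probability density $|s_j|e^{-s_jt}$ on the half-line $s_jt>0$. For $s_j=0$ it vanishes. This proves \eqref{eq:zf}.

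\emph{Step 3: convergence when $R_*\ge0$.} By Lemma~\ref{le:bound}, any solution is bounded on $t\ge0$, and so is each of its derivatives. Take a smooth function $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. For integers $j\ge2$ put $\chi_j(t)=\chi(t)\chi(j-t)$ and $U=\chi_ju$.

The pair $(U,\chi_jz)$ satisfies \eqref{eq:lure} on $\mathbb R$ up to errors that are bounded uniformly in $j$ and supported in $[0,1]\cup[j-1,j]$. Taking Fourier transforms and eliminating $\chi_jz$ gives
\[
\mathbf Y(i\Omega)\hat U+\eta\,\widehat{U^3}=\hat g .
\]
Since $e^{t\T}$ decays exponentially, $g$ is bounded in $L^1\cap L^2$ uniformly in $j$.

We take the $L^2$ product of this identity with the transform of $M_0\dot U+M_1(U-h*U)$, a function bounded in $L^\infty$ uniformly in $j$. The term containing $\mathbf Y$ has nonnegative real part by \eqref{eq:freq}. Also $\int U^3\cdot\dot U\,dt=0$. Plancherel's theorem therefore gives
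\begin{equation}\label{eq:apriori}
\int_{\mathbb R}U^3\cdot(U-h*U)\,dt\le C,
\end{equation}
with $C$ independent of $j$.

For real $x,y$ we have the identity
\[
x^3(x-y)=\tfrac14(x^4-y^4)+\tfrac1{12}(x-y)^4+\tfrac16(x-y)^2(2x+y)^2 .
\]
We apply it with $x=U_r$ and $y=h*U_r$. Young's inequality gives $\|h*U_r\|_{L^4}\le\|U_r\|_{L^4}$, so \eqref{eq:apriori} implies $\sum_r\|U_r-h*U_r\|_{L^4}^4\le12C$. Letting $j\to\infty$ and using Fatou's lemma, we find
\[
\tilde u:=\chi u-h*(\chi u)\in L^4(\mathbb R).
\]
Each derivative of $\tilde u$ is bounded. Hence $\tilde u\to0$ as $t\to\infty$, and by interpolation so do its derivatives.

By Step 2, for $t>1$,
\[
(\partial_t+s_1)(\partial_t+s_2)\tilde u=\ddot u+p\dot u\quad\text{if }\theta<1,\qquad
(\partial_t+s_1)\tilde u=\dot u\quad\text{if }\theta=1 .
\]
Since $p>0$, in both cases $\dot u\to0$. Then $\ddot z=\T\dot z+\mathbf C_2\dot u$ gives $\dot z\to0$. The limit set of the solution is thus a connected set of equilibria, and by Step 1 it is a single point. This proves (i) and the first assertion of (ii).

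\emph{Step 4: escape from the origin.} If $R_*<0$ or $H_*<0$, the origin has an eigenvalue with positive real part. By the center-stable manifold theorem \cite[Theorem~III.7]{shub}, there is $r_0>0$ such that all solutions remaining in the ball $\|\bm\Phi\|\le r_0$ lie on a $C^1$ manifold of positive codimension. The preimages of this manifold under the flow at integer times are null sets. Hence almost every solution satisfies
\begin{equation}\label{eq:escape}
\limsup_{t\to\infty}\|\bm\Phi(t)\|\ge r_0 .
\end{equation}
With Step 1 this completes (ii). With (i) it gives the last assertion of the theorem.

\emph{Step 5: proof of (iii).} Suppose that one of the two quantities in \eqref{eq:osc} tends to zero along a sequence of solutions satisfying \eqref{eq:escape}. In the limit set of each, choose an orbit defined for all $t\in\mathbb R$ with $\|\bm\Phi(0)\|\ge r_0$. These orbits lie in $\mathcal B$, so a subsequence converges locally uniformly to a nonzero orbit bounded on $\mathbb R$. On this orbit, either $u$ is constant in time or $\B^\top u\equiv0$.

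Since $\T$ is Hurwitz, $z$ is the unique bounded solution of $\dot z=\T z+\mathbf C_2u$. In the first case $z$ is therefore constant. We obtain a nonzero equilibrium, contrary to Step 1. In the second case uniqueness gives $w\equiv0$ and $\B^\top v\equiv0$, so the orbit solves \eqref{eq:model} with $\kappa=0$. For $\kappa=0$ the origin is linearly stable and, by (i), globally attracting. It then attracts compact sets uniformly, so no nonzero orbit is bounded on $\mathbb R$. This is again a contradiction.
\end{proof}

\begin{remark}
In \cite{mcb}, parameter regions are labeled stationary or oscillatory according to the imaginary part of the unstable eigenvalues, with a warning that this rule may fail. It does fail for \eqref{eq:model}. Take $bd=0$, $X>0$, $Z>0$ and $\kappa$ large. Each nonzero mode then has two positive roots, asymptotic to $Z/X$ and $\sqrt{X\Lambda_k}$, and one negative root. All unstable eigenvalues are real, but case (iii) applies and the patterns are dynamical.
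\end{remark}

\begin{remark}\label{re:fourth}
The remaining case, $R_*<0$ and $H_*<0$, can occur only if $-pX<Z<0$. For all other couplings Theorem~\ref{th:main} is exhaustive. In the remaining case the signs do not determine the outcome. To see this, take $d=0$, $c=1$ and $\kappa>0$. Since $\xi_1\ne0$, we can give $(K_*,H_*)$ any value by choosing $a$ and $b$.

First let $pK_*<H_*\le\tau K_*<0$. For $M=s/(s+\gamma)$, the left side of \eqref{eq:freq} equals
\[
\Omega^2\big[\tau K-H+(p-\tau)\Omega^2\big]/|Q_\Lambda(i\Omega)|^2 .
\]
This is nonnegative because $\tau K-H\ge0$ at both ends of $[0,\Lambda_*]$. Step 3 applies, and all solutions converge.

Next fix $K_*<0$ and let $H_*\uparrow0$. By Step 1 all equilibria tend to the origin, where the limiting Jacobian has a positive eigenvalue. For small $|H_*|$ the finitely many equilibria are therefore all unstable. By the argument of Step 4, almost no solution converges.
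\end{remark}

\section{Emergence of robust dynamical patterns on nodes and links}\label{sec:robust}

We now identify the patterns at the boundary between cases (i) and (iii). Assume (A1), (A2) and that there is $\Lambda_c>0$ with
\begin{equation}\label{eq:hopf}
R(\Lambda_c)=0,\qquad H(\Lambda_c)>0,\qquad n(\Lambda_c)>0 .
\end{equation}
Then $pX+Z>0$ and $\Lambda_c=pR_0/(pX+Z)$. The critical strength is $\kappa_c=\sqrt{\Lambda_c}/\mu_*$. We have $P_{\Lambda_c}=(s+p)(s^2+\omega^2)$ with $\omega=\sqrt{K(\Lambda_c)}$.

For $\kappa$ near $\kappa_c$, let $\lambda$ be the root of $P_{\Lambda_*}$ near $i\omega$, and let $\nu=3\eta\,Q_{\Lambda_*}(\lambda)/P'_{\Lambda_*}(\lambda)$. Using $P'_{\Lambda_c}(i\omega)=2i\omega(p+i\omega)$, we find at $\kappa=\kappa_c$
\begin{equation}\label{eq:coeff}
\frac{d\re\lambda}{d\Lambda_*}=\frac{pX+Z}{2(p^2+\omega^2)}>0,\qquad
\re\nu=\frac{3\eta\,\big(pq+\omega^2-n(\Lambda_c)\big)}{2(p^2+\omega^2)}>0 .
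\end{equation}
The second sign follows from $n(\Lambda_c)\le\gamma\tau<pq$.

Let $\mathcal V\subset\mathbb C^{N_0}$ be the eigenspace of $\Lap$ for $\mu_*^2$, and define
\[
\mathcal E(\psi)=\frac14\sum_r\big(|\psi_r|^2-1\big)^2,\qquad \psi\in\mathcal V .
\]
This function is invariant under $\psi\mapsto e^{i\varphi}\psi$. We call a local minimum $\psi\ne0$ \emph{nondegenerate} if the kernel of its Hessian is the real line spanned by $i\psi$.

\begin{theorem}\label{th:cycle}
Assume (A1), (A2) and \eqref{eq:hopf}.
\begin{itemize}
\item[(a)] Let $\psi$ be a nondegenerate minimum of $\mathcal E$. For all sufficiently small $\kappa-\kappa_c>0$ there is an orbitally asymptotically stable periodic solution with
\[
u(t)=2\sqrt{\re\lambda/\re\nu}\;\re\big(\psi e^{i\omega_\kappa t}\big)+O(\kappa-\kappa_c),
\]
where $\omega_\kappa\to\omega$ as $\kappa\to\kappa_c$. Minima that are not related by a phase give distinct orbits.
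\item[(b)] If $\mu_*^2$ is a simple eigenvalue, then for all sufficiently small $\kappa-\kappa_c>0$ the system has exactly one periodic orbit. It is the one given by (a), and it attracts every solution that does not tend to the origin. In particular it attracts almost every solution.
\end{itemize}
\end{theorem}

The proof is in \ref{app:hopf}. Part (a) is local, whereas part (b) depends on Theorem~\ref{th:main}(i) holding at the threshold itself.

\begin{remark}\label{re:sign}
Assumption (A2) cannot be dropped from Theorem~\ref{th:main}. Take $(\sigma,\gamma,\tau,\xi_1,\xi_2)=(1,3,1,-2,2)$ and $(a,b,c,d)=(2,3,3,-2)$. Then $p=3$, $q=4$, $\Lambda_c=4$, $\omega^2=3$ and $n(\Lambda_c)=27$, so the formula in \eqref{eq:coeff} gives $\re\nu<0$. If $\mu_*^2$ is simple, the bifurcation is subcritical, and a periodic orbit coexists with the linearly stable homogeneous state.
\end{remark}

\subsection{Patterns on bipartite networks}

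For a bipartite network, let $\varsigma\in\{\pm1\}^{N_0}$ take opposite values on the two classes of nodes.

\begin{corollary}\label{co:bip}
Theorem~\ref{th:cycle}(b) applies to every connected bipartite network. If the network is also regular, the attracting orbit has exactly the form
\begin{equation}\label{eq:cluster}
u=\bar u(t)\,\varsigma,\qquad v=\bar v(t)\,\varsigma,\qquad w=\bar w(t)\,\B^\top\varsigma ,
\end{equation}
with scalar functions $\bar u,\bar v,\bar w$. Thus the nodes form two clusters in antiphase, and each link carries one of the two signals $\pm2\bar w(t)$.
\end{corollary}

\begin{proof}
Conjugating $\Lap$ by $\operatorname{diag}(\varsigma)$ gives a nonnegative irreducible matrix. Its largest eigenvalue is simple by the Perron--Frobenius theorem. If the network is regular, then $\Lap\varsigma=\mu_*^2\varsigma$. Since $\varsigma^3=\varsigma$, the states \eqref{eq:cluster} form an invariant subspace. This subspace contains the unstable mode, and hence a solution that does not tend to the origin. That solution tends to the periodic orbit, which must therefore lie in the subspace.
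\end{proof}

\subsection{Patterns on a torus}

\begin{corollary}\label{co:torus}
Assume (A1), (A2) and \eqref{eq:hopf} on the $\ell\times\ell$ periodic square lattice, $\ell\ge3$, and let $\kappa-\kappa_c>0$ be sufficiently small. If $\ell$ is even, the two-cluster orbit \eqref{eq:cluster} attracts almost every solution. If $\ell$ is odd, there are at least four stable periodic orbits, so the pattern depends on the initial condition.
\end{corollary}

\begin{proof}
For even $\ell$ the lattice is connected, regular and bipartite. For odd $\ell$, label the nodes by $(j_1,j_2)\in\mathbb Z_\ell^2$. The space $\mathcal V$ is spanned by the four waves $e^{ik(\pm j_1\pm j_2)}$ with $k=\pi(\ell-1)/\ell$. Each has $\mathcal E=0$ and is a minimum. By symmetry it suffices to check nondegeneracy for $\psi=e^{ik(j_1+j_2)}$.

With $\zeta=e^{2\pi i/\ell}$, any $y\in\mathcal V$ can be written as
\[
y=\psi\,\big(y_0+y_1\zeta^{j_1}+y_2\zeta^{j_2}+y_3\zeta^{j_1+j_2}\big).
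\]
The vectors $0,\pm(1,0),\pm(0,1),\pm(1,1)$ are distinct modulo $\ell$. By orthogonality of characters, the quadratic part of $\mathcal E(\psi+y)$ is
\[
\big\|\re(\overline\psi\,y)\big\|^2=\ell^2\Big[(\re y_0)^2+\tfrac12\big(|y_1|^2+|y_2|^2+|y_3|^2\big)\Big].
\]
It vanishes only on real multiples of $i\psi$, so Theorem~\ref{th:cycle}(a) applies to all four waves.
\end{proof}

As an example, the Dirac-induced patterns on the torus in \cite{mcb} have $(\sigma,\gamma,\tau,\xi_1,\xi_2)=(1,1.4,10,-0.5,5)$ and $(a,b,c,d)=(1.1,7,7,1.1)$. The captions there give $\eta_1=-3$, which we read as the saturating term $-3u^3$. Then (A1) and (A2) hold, and
\[
pR=42.04-175.53\,\Lambda,\qquad H=11+15.37\,\Lambda,\qquad n=14-7.7\,\Lambda .
\]
On every network, all solutions decay if $\Lambda_*\le\Lambda_c\approx0.2395$. Almost all solutions are dynamical patterns if $\Lambda_c<\Lambda_*<20/11$, and unbounded solutions exist if $\Lambda_*>20/11$.

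On the $6\times6$ torus $\mu_*^2=8$, so the two transitions are at $\kappa\approx0.173$ and $\kappa\approx0.477$. Just above the first, Corollary~\ref{co:torus} proves the robust two-cluster behavior described in \cite{mcb}, and shows that it fails at onset on the $5\times5$ and $7\times7$ tori. The coefficients printed in \cite{mcb} correspond to $\kappa=1$. At that strength Lemma~\ref{le:bound} rules out an almost globally attracting cycle for \eqref{eq:model}, so a restriction on $\kappa$ is necessary.

\section{Conclusions}

For the 3-way FitzHugh--Nagumo model under (A1)--(A3), the linear threshold for Dirac-induced patterns is also the global threshold on every network. The signs of $R_*$ and $H_*$ predict the type of the asymptotic state in three of the four possible cases, and cannot do so in the fourth. Near the oscillatory threshold, robustness depends on the top eigenspace of the Laplacian, and on a torus it is decided by parity.

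The proofs of Theorems~\ref{th:main} and~\ref{th:cycle} use only that $\B$ is a nonzero real matrix. They therefore also cover weighted networks, two link signals coupled to one node signal, and signals on cells of two consecutive dimensions of a complex. We have not estimated the interval of couplings in Theorem~\ref{th:cycle}, which may depend on the network, nor shown that the oscillations remain periodic far from threshold. The model with diffusion also remains open. There $p$ and $q$ depend on the mode, and our construction does not apply.

\appendix

\section{Boundedness of solutions}\label{app:bound}

We prove Lemma~\ref{le:bound}. Under (A3), choose a positive definite $\mathbf W$ such that $\T^\top\mathbf W+\mathbf W\T\le-2\mathbf I$ for all $\kappa$ near the given value. For $V=\|u\|^2+z^\top\mathbf Wz$, Eq.~\eqref{eq:lure} gives
\[
\dot V\le C\|u\|^2-\|z\|^2-\frac{2\eta}{N_0}\|u\|^4\le C'-C''V,
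\]
with positive constants uniform in these $\kappa$. We take $\mathcal B=\{V\le2C'/C''\}$.

If $bd\,\Lambda_*>\gamma\tau$, then $bd>0$ and we may rescale $w$ to make $\T$ symmetric. Its largest eigenvalue $\lambda_0$ is positive because $n_*<0$. Let $z_0$ be a corresponding unit eigenvector, and take $\|u(0)\|<1$ and $\|z(0)-\Gamma z_0\|<1$ with $\Gamma\ge1$. As long as $\|z(t)\|\le2\Gamma e^{\lambda_0t}$, the cubic damping gives $\|u(t)\|\le C(\Gamma e^{\lambda_0t})^{1/3}$. Variation of constants then yields
\[
\|z(t)-\Gamma e^{\lambda_0t}z_0\|\le(1+C'\Gamma^{1/3})e^{\lambda_0t},
\]
with $C,C'$ independent of $\Gamma$ and $t$. For large $\Gamma$ the right side is at most $\frac12\Gamma e^{\lambda_0t}$. The estimates therefore hold for all $t\ge0$, and $z$ grows exponentially. \qed

\section{A multiplier common to all modes}\label{app:mult}

We prove Lemma~\ref{le:mult}. On $[0,\Lambda_*]$ we have $R\ge0$ and $0<n\le\gamma\tau$. For $\theta\in[0,1]$ put $s=i\Omega$, $x=\Omega^2$ and
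\[
m=\gamma\tau-\theta K_0,\qquad \delta=n-m=\theta K_0-\rho\Lambda,\qquad S=q^2-m-(1-\theta)n .
\]
We have $P_\Lambda=(H-px)+s(K-x)$, $Q_\Lambda=n-x+qs$ and $\widetilde Q=m-(1-\theta)x+qs$. Multiplying out,
\begin{align*}
P_\Lambda\,(p-s)/s&=pR+\big[p(H-px)+x(K-x)\big]/s,\\
\widetilde Q\,\overline{Q_\Lambda}&=mn+Sx+(1-\theta)x^2+q(\delta-\theta x)s .
\end{align*}
Since $\overline{s(s+p)}=x(p-s)/s$, the left side of \eqref{eq:freq} equals $xG/|Q_\Lambda\widetilde Q|^2$, where
\begin{equation}\label{eq:G}
G=pR\big[mn+Sx+(1-\theta)x^2\big]+q(\delta-\theta x)\big[p(H-px)+x(K-x)\big].
\end{equation}
We must choose $\theta$ so that $G\ge0$ for all $x>0$ and $\Lambda\in[0,\Lambda_*]$. From $n\le\gamma\tau$ and $q^2-\gamma\tau+K_0=pq+\Delta+\sigma\gamma$ we obtain
\begin{equation}\label{eq:S1}
S\ge(1-\theta)(\gamma^2+\tau^2)+\theta(q^2-\gamma\tau+K_0)\ge\theta pq .
\end{equation}

If $\rho\Lambda_*=0$, take $\theta=0$. Then $\widetilde Q=Q_\Lambda$ and $G=pR|Q_\Lambda|^2\ge0$. From now on let $\rho\Lambda_*>0$. By (A2), $X\ge\rho>0$, and so $K\le K_0$.

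\paragraph*{Case 1: $H_*/p\ge K_0n_*/(\gamma\tau)$}
Take $\theta=\rho/X$, so that $\delta=\theta K$. Using $p(K-x)=(H-px)+pR$, we rewrite \eqref{eq:G} as
\[
G=\theta q\big[(H-px)^2+x(K-x)^2\big]+pR\big[mn+\theta qH+(S-\theta pq)x+(1-\theta)x^2\big].
\]
By \eqref{eq:S1}, it suffices to show that $mn+\theta qH\ge0$. This function is affine in $\Lambda$, so we need only check the endpoints. It can be written as $n^2+\theta(qH-Kn)$. At $\Lambda=0$,
\[
qH_0-K_0n_0=\tau^2(\Delta+\sigma\gamma-\gamma^2)>-n_0^2 ,
\]
which suffices because $\theta\le1$. At $\Lambda_*$, the hypothesis of this case and $pq>\gamma\tau$ give $qH_*\ge K_0n_*\ge K_*n_*$. Hence $G\ge0$.

\paragraph*{Case 2: $H_*/p<K_0n_*/(\gamma\tau)$}
Let $\Lambda'=\Lambda_*$ if $H_*\ge0$. Otherwise let $\Lambda'$ be the zero of $H$ in $(0,\Lambda_*)$. In both situations $0\le H(\Lambda')/p<K_0n(\Lambda')/(\gamma\tau)$. Take
\[
\theta=\frac{\rho\Lambda'}{K_0-H(\Lambda')/p}.
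\]
The denominator equals $X\Lambda'+R(\Lambda')$, so $0<\theta\le\rho/X\le1$. It also exceeds $K_0\rho\Lambda'/(\gamma\tau)$, so $m>0$.

Put $x_0=\delta/\theta=K_0-\rho\Lambda/\theta$. Then $x_0\le K$. The affine function $x_0-H/p$ is positive at $\Lambda=0$ and vanishes at $\Lambda'$. Dropping nonnegative terms from \eqref{eq:G},
\begin{equation}\label{eq:G2}
G\ge pRSx+\theta qp^2(x_0-x)(H/p-x)+\theta qx(x_0-x)(K-x).
\end{equation}
We need a second bound on $S$. Let
\[
y=\gamma\tau-\min(m,n)=\max(\theta K_0,\rho\Lambda),
\]
so that $0<y<\gamma\tau$. Then $S\ge q^2-m-n\ge\gamma^2+\tau^2+y$. Since $p>\tau$,
\begin{equation}\label{eq:S2}
pS\ge\tau\gamma^2+\tau y\ge qy .
\end{equation}

For $\Lambda\le\Lambda'$ we have $0\le H/p\le x_0\le K$ and $K-H/p=R$. There are three ranges of $x$.
\begin{itemize}
\item If $x\le H/p$ or $x\ge K$, all terms in \eqref{eq:G2} are nonnegative.
\item If $H/p\le x\le x_0$, the last term is nonnegative and $(x_0-x)(x-H/p)\le Rx$. Thus $G\ge pRx(S-\theta pq)\ge0$ by \eqref{eq:S1}.
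\item If $x_0\le x\le K$, the middle term is nonnegative and $\theta(x-x_0)(K-x)\le\theta RK\le Ry$. Thus $G\ge Rx(pS-qy)\ge0$ by \eqref{eq:S2}.
\end{itemize}
For $\Lambda'<\Lambda\le\Lambda_*$ we have $x_0<H/p<0$, so the middle term of \eqref{eq:G2} is positive. The last term is negative only if $x<K$. In that case $K-x\le R$ and $\theta(x-x_0)\le\theta K_0-\delta=\rho\Lambda\le y$. Again $G\ge Rx(pS-qy)\ge0$. \qed

\section{Periodic patterns near the threshold}\label{app:hopf}

We prove Theorem~\ref{th:cycle}, using standard center manifold and Hopf theory \cite[Chapters~3 and~5]{kuznetsov}.

At $\kappa_c$, the eigenvalues $\pm i\omega$ are semisimple with multiplicity $\dim\mathcal V$, and all other eigenvalues have negative real part. The vector field is odd. It therefore has an odd, exponentially attracting local center manifold depending on $\kappa$, of any prescribed finite smoothness.

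The $uu$ block of the resolvent of the linearization is $\mathbf Y(s)^{-1}$. Its residue at $\lambda$ is $(\nu/3\eta)\Pi$, where $\Pi$ is the orthogonal projection on $\mathcal V$. Let $A\in\mathcal V$ be the $u$ component of the spectral projection of $\bm\Phi$ associated with $\lambda$. Since $\nu\ne0$, it is a coordinate on the center manifold. There $u=A+\overline A+O(\|A\|^3)$ and
\[
\dot A=\lambda A-\tfrac{\nu}{3}\,\Pi\big[(A+\overline A)^3\big]+O(\|A\|^5).
\]
The terms of type $A^3$, $A\overline A^2$ and $\overline A^3$ are nonresonant. A near-identity cubic change of variables removes them and leaves
\begin{equation}\label{eq:nf}
\dot A=\lambda A-\nu\,\Pi\big(|A|^2A\big)+O(\|A\|^5),
\end{equation}
where $|A|^2A$ is taken componentwise.

\paragraph*{Proof of (a)}
Let $\varepsilon=\re\lambda$, which is positive and of order $\kappa-\kappa_c$ by \eqref{eq:coeff}. Put $A=\sqrt{\varepsilon/\re\nu}\,\Psi$, and let $\beta$ be the value of $\im\nu/\re\nu$ at $\kappa_c$. For the real inner product on $\mathcal V$ we have $\nabla\mathcal E=\Pi(|\Psi|^2\Psi)-\Psi$. Thus \eqref{eq:nf} becomes
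\[
\dot\Psi=i(\im\lambda-\varepsilon\beta)\Psi-\varepsilon(1+i\beta)\nabla\mathcal E(\Psi)+O(\varepsilon^2),
\]
with the error estimate valid in $C^1$ on bounded sets. The same gradient form is familiar from a special case of the complex Ginzburg--Landau equation \cite{aranson}.

Near the circle through $\psi$, write $\Psi=e^{i\varphi}(\psi+y)$, with $y$ in the real orthogonal complement $\Sigma$ of $i\psi$. Then
\[
\dot\varphi=\omega+O(\varepsilon),\qquad \dot y=\varepsilon F(y)+O(\varepsilon^2),\qquad F(0)=0,\qquad DF(0)=-\Pi_\Sigma(1+i\beta)\mathcal H .
\]
Here $\Pi_\Sigma$ is the orthogonal projection on $\Sigma$, and $\mathcal H$ is the Hessian of $\mathcal E$ at $\psi$. By nondegeneracy, $\mathcal H$ maps $\Sigma$ to itself and is positive definite there. Since $\langle\mathcal Hy,DF(0)y\rangle=-\|\mathcal Hy\|^2$, Lyapunov's theorem shows that $DF(0)$ is Hurwitz.

The return map to $\varphi=0$ is $y\mapsto y+(2\pi\varepsilon/\omega)F(y)+O(\varepsilon^2)$. By the implicit function theorem it has a fixed point $y=O(\varepsilon)$. Its derivative there is $\mathbf I+(2\pi\varepsilon/\omega)DF(0)+O(\varepsilon^2)$, whose eigenvalues lie inside the unit circle for small $\varepsilon$. Because the center manifold attracts, the corresponding periodic orbit is stable in the full system. Undoing the scaling gives the expansion of $u$. Disjoint circles of minima give disjoint orbits for small $\varepsilon$.

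\paragraph*{Proof of (b)}
Let $\phi$ be a real unit vector spanning $\mathcal V$. Then $\mathcal E$ has a single circle of minima, and they are nondegenerate. Equation \eqref{eq:nf} is the Hopf normal form with cubic coefficient $-\nu\sum_r\phi_r^4$, and by \eqref{eq:coeff} the bifurcation is supercritical. Consequently the origin is asymptotically stable at $\kappa_c$. Moreover, it has an open neighborhood $\mathcal U$, independent of $\kappa$, such that for small $\kappa-\kappa_c>0$ every solution staying in $\mathcal U$ tends to the origin or to the cycle of part (a).

We pass to the global statement as in \cite{stan}. By Theorem~\ref{th:main}(i), the origin is globally attracting at $\kappa_c$. Being stable, it attracts the compact set $\mathcal B$ of Lemma~\ref{le:bound} uniformly. Thus the flow $f^t_\kappa$ satisfies $f^{t_0}_{\kappa_c}(\mathcal B)\subset\mathcal U$ for some $t_0>0$. By continuity the same inclusion holds for $\kappa$ near $\kappa_c$. Forward invariance of $\mathcal B$ then gives
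\[
f^t_\kappa(\mathcal B)=f^{t_0}_\kappa\big(f^{t-t_0}_\kappa(\mathcal B)\big)\subset\mathcal U\qquad\text{for all }t\ge t_0 .
\]
Every solution enters $\mathcal B$, so every solution tends to the origin or to the cycle. By \eqref{eq:escape}, those tending to the origin form a null set. \qed

\begin{thebibliography}{99}
\bibitem{bianconi} G. Bianconi, The topological Dirac equation of networks and simplicial complexes, J. Phys. Complex. 2 (2021) 035022.
\bibitem{turing} A. M. Turing, The chemical basis of morphogenesis, Phil. Trans. R. Soc. Lond. B 237 (1952) 37.
\bibitem{nakao} H. Nakao, A. S. Mikhailov, Turing patterns in network-organized activator--inhibitor systems, Nat. Phys. 6 (2010) 544.
\bibitem{giambagli} L. Giambagli, L. Calmon, R. Muolo, T. Carletti, G. Bianconi, Diffusion-driven instability of topological signals coupled by the Dirac operator, Phys. Rev. E 106 (2022) 064314.
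\bibitem{mcb} R. Muolo, T. Carletti, G. Bianconi, The three way Dirac operator and dynamical Turing and Dirac induced patterns on nodes and links, arXiv:2310.15538.
\bibitem{review} R. Muolo, L. Giambagli, H. Nakao, D. Fanelli, T. Carletti, Turing patterns on discrete topologies: from networks to higher-order structures, arXiv:2407.07663.
\bibitem{villar} E. Villar-Sep\'ulveda, A. R. Champneys, General conditions for Turing and wave instabilities in reaction-diffusion systems, arXiv:2609.28036.
\bibitem{gtds} T. Carletti, L. Giambagli, R. Muolo, G. Bianconi, Global topological Dirac synchronization, arXiv:2410.15338.
\bibitem{zaid} A. A. A. Zaid, G. Bianconi, Designing topological cluster synchronization patterns with the Dirac operator, Phys. Rev. E 113 (2026) 014317.
\bibitem{mlkn} R. Muolo, I. Le\'on, Y. Kato, H. Nakao, Synchronization of Dirac-Bianconi driven oscillators, arXiv:2506.20163.
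\bibitem{barabanov} N. E. Barabanov, On the Kalman problem, Siberian Math. J. 29 (1988) 333.
\bibitem{bernat} J. Bernat, J. Llibre, Counterexample to Kalman and Markus--Yamabe conjectures in dimension larger than 3, Dynam. Contin. Discrete Impuls. Systems 2 (1996) 337.
\bibitem{oshea} R. O'Shea, An improved frequency time domain stability criterion for autonomous continuous systems, IEEE Trans. Automat. Control 12 (1967) 725.
\bibitem{zf} G. Zames, P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, SIAM J. Control 6 (1968) 89.
\bibitem{stan} G.-B. Stan, R. Sepulchre, Analysis of interconnected oscillators by dissipativity theory, IEEE Trans. Automat. Control 52 (2007) 256.
\bibitem{tomberg} E. A. Tomberg, V. A. Yakubovich, Conditions for auto-oscillations in nonlinear systems, Siberian Math. J. 30 (1989) 641.
\bibitem{pogromsky} A. Pogromsky, T. Glad, H. Nijmeijer, On diffusion driven oscillations in coupled dynamical systems, Int. J. Bifurcation Chaos 9 (1999) 629.
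\bibitem{shub} M. Shub, Global Stability of Dynamical Systems, Springer, 1987.
\bibitem{kuznetsov} Yu. A. Kuznetsov, Elements of Applied Bifurcation Theory, 3rd ed., Springer, 2004.
\bibitem{aranson} I. S. Aranson, L. Kramer, The world of the complex Ginzburg--Landau equation, Rev. Mod. Phys. 74 (2002) 99.
\end{thebibliography}

\end{document}
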